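\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Schur Class Functions and Rational Dilation on Domains Built from Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be a bounded convex domain in the plane and let $G_{\Omega}$ be the domain in $\C^{2}$ formed by the points $(\beta+\bar{\beta}p,p)$ with $\beta\in\Omega$ and $|p|<1$. We prove that rational dilation holds on the closure of $G_{\Omega}$: every commuting pair of operators that has it as a spectral set has a normal boundary dilation. We represent the Schur class functions on $G_{\Omega}$ as transfer functions of unitary system matrices. With the help of this representation we show that $G_{\Omega}$ and $G_{\Omega'}$ are biholomorphic if and only if an orientation preserving projective map carries $\Omega$ onto $\Omega'$. Thus rational dilation holds on uncountably many inequivalent domains in $\C^{2}$, where only the bidisc and the symmetrized bidisc were known. One of the new domains is biholomorphic to a convex domain.
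\end{abstract}

\section{Introduction}

Let $X$ be a compact subset of $\C^{d}$ and let $T$ be a commuting $d$-tuple of Hilbert space operators with joint spectrum in $X$. One calls $X$ a \emph{spectral set} for $T$ in case $\Vert f(T)\Vert\leq\sup_{X}|f|$ for every rational function $f$ with poles off $X$, and a \emph{complete spectral set} in case the same is true for matrices of such functions. By a theorem of Arveson \cite{Ar72}, the second condition holds precisely when $T$ dilates to a commuting normal tuple with spectrum in the Shilov boundary of $X$. If the first condition always implies the second, then \emph{rational dilation} is said to hold on $X$.

Rational dilation holds on the closed disc, by Sz.-Nagy's theorem, and on the annulus, by a theorem of Agler \cite{Ag85}. In two variables it holds on the bidisc, by And\^{o}'s theorem \cite{An63}, and on the symmetrized bidisc, by the work of Agler and Young \cite{AY99}. Elsewhere the results have been negative. It fails on triply connected domains \cite{DM05,AHR08} and on symmetric domains of higher connectivity \cite{Pi10}. It fails on the tridisc \cite{Pa70}, on the unit ball of any norm in dimension three or more (see \cite{Pa92} and the account in \cite{MPV}), and on strongly pseudoconvex domains in several variables \cite{Me97}. This year it was shown to fail on the tetrablock \cite{MR26} and on the pentablock and hexablock \cite{PH26}. The question of whether it holds on any domain besides the four just named is recorded, for example, by Misra, Pal and Varughese \cite[Section 1]{MPV}. As far as we know, no new biholomorphic type has been added to the list since 1999.

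Our first objective is to answer this question. To each bounded convex domain $\Omega\subseteq\C$ we attach the domain
\[
G_{\Omega}=\{(\beta+\bar{\beta}p,\,p)\mid\beta\in\Omega,\ |p|<1\}.
\]
If $\Omega$ is the unit disc $\D$, this is the symmetrized bidisc. If $\Omega$ is allowed to degenerate to a strip, it becomes a copy of the bidisc (Example \ref{classical}). In Theorem \ref{dilation} we prove that rational dilation holds on the closure of \emph{every} $G_{\Omega}$. So the two known examples in $\C^{2}$ belong to one family, which is parametrized by convex sets.

Our second objective is to show that the members of this family are really different. Here we follow the plan of Muhly and Solel \cite{MS08}. They factor a completely positive definite kernel, extract a unitary system matrix from the factorization, and use the resulting transfer functions to determine the automorphisms of a Hardy algebra. In Theorem \ref{realization} we show in this way that the Schur class functions on $G_{\Omega}$ are the functions
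\[
A+B(I-\Phi D)^{-1}\Phi C,\qquad\Phi(s,p)=(pI-sN)(I-sN^{\ast})^{-1},
\]
where $N$ is a normal operator with spectrum in the polar of $\Omega$. The linear term of this formula gives the Carath\'{e}odory metric of $G_{\Omega}$, and from the metric we recover $\Omega$ up to an orientation preserving projective map (Theorem \ref{iso}). The last section contains examples. Convex $k$-gons, $k\geq4$, give domains that depend on $2k-8$ parameters and have finite automorphism groups, and a triangle gives a convex tube.

We owe a good deal to the literature on the symmetrized bidisc. The model in Lemma \ref{model} is that of Agler and Young \cite{AY03}, and the operator $F$ in it is the fundamental operator of Bhattacharyya, Pal and Shyam Roy \cite{BPS12}. Pal and Shalit \cite{PS14} used it to place a dilation on the curve $\det(F+F^{\ast}p-s)=0$. These authors constrain the numerical \emph{radius} of $F$. Our observation is that scalar von Neumann inequalities can confine the numerical \emph{range} of $F$ to any prescribed convex set, and that this is all the dilation needs. Since $G_{\Omega}$ comes with neither a circle action nor a symmetrization map, the passage to bounded holomorphic functions requires a separate argument (Lemma \ref{finite}). The use of cone separation there is due to Agler \cite{Ag90}; see \cite{BG13} for general test functions and \cite{AY17} for $\Omega=\D$. For $\Omega=\D$, too, the automorphisms were found by Jarnicki and Pflug \cite{JP04}, and the idea of detecting the discs $\beta=\mathrm{const}$ by means of the metric appears in \cite{ALY21}.

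Ray \cite{Ra26} has recently found uncountably many two dimensional normed spaces with a unique operator space structure. In the present language, his theorem concerns a special class of nilpotent pairs on the unit balls of those spaces, whereas ours concerns all pairs. We note also that we do not classify the domains in $\C^{2}$ on which rational dilation holds. We do not know whether the bidisc and the domains $G_{\Omega}$ are essentially the only ones.

\section{Preliminaries}

Throughout, $\Omega$ will be a bounded convex open subset of $\C$. Translating $\Omega$ by $c$ moves $G_{\Omega}$ by the affine map $(s,p)\mapsto(s+c+\bar{c}p,p)$, so we shall assume that $0\in\Omega$.

\begin{definition}
We write $G$ for $G_{\Omega}$ and set
\[
\Gamma=\Gamma_{\Omega}=\{(\beta+\bar{\beta}p,p)\mid\beta\in\overline{\Omega},\ |p|\leq1\},\qquad b\Gamma=\{(s,p)\in\Gamma\mid|p|=1\}.
\]
The \emph{polar} of $\Omega$ is $Z=\{\zeta\in\C\mid2\re(\bar{\zeta}\beta)\leq1\text{ for all }\beta\in\Omega\}$. For $\zeta\in Z$ we put
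\[
\varphi_{\zeta}(s,p)=\frac{p-\zeta s}{1-\bar{\zeta}s}.
\]
\end{definition}

The set $Z$ is compact and convex, and its interior $Z^{\circ}$ contains $0$. By the bipolar theorem, $\beta$ lies in $\overline{\Omega}$ (respectively, in $\Omega$) if and only if $2\re(\bar{\zeta}\beta)\leq1$ (respectively, $<1$) for all $\zeta\in Z$. Likewise, $\zeta\in Z^{\circ}$ if and only if $2\re(\bar{\zeta}\beta)<1$ for all $\beta\in\overline{\Omega}$.

If $s=\beta+\bar{\beta}p$, then
\begin{equation}
s-p\bar{s}=(1-|p|^{2})\beta.\label{beta}
\end{equation}
Thus $(\beta,p)$ are smooth coordinates on $\C\times\D$. It follows that $G$ is a bounded domain, that $\Gamma$ is its closure and that $G$ is the interior of $\Gamma$. The subsets of $G$ on which $\beta$ is constant will be called \emph{flat discs}.

For $x=(s,p)$ and $y=(s',p')$ let
\begin{align}
h_{\zeta}(x,y) & :=(1-\bar{\zeta}s)\overline{(1-\bar{\zeta}s')}-(p-\zeta s)\overline{(p'-\zeta s')}\nonumber\\
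 & \phantom{:}=1-p\overline{p'}-\bar{\zeta}(s-p\overline{s'})-\zeta(\overline{s'}-s\overline{p'}).\label{h}
\end{align}
The terms in $|\zeta|^{2}$ cancel, so that $h_{\zeta}$ is a real affine function of $\zeta$. This is the reason convexity enters. By (\ref{beta}), if $s=\beta+\bar{\beta}p$, then
\begin{equation}
h_{\zeta}(x,x)=(1-|p|^{2})(1-2\re(\bar{\zeta}\beta)).\label{hdiag}
\end{equation}
In particular, each $\varphi_{\zeta}$ is holomorphic on $G$, and $\max_{\zeta\in Z}|\varphi_{\zeta}(x)|<1$ for each $x\in G$.

\begin{lemma}\label{describe}
A point $x=(s,p)$ lies in $\Gamma$ if and only if $\bar{\zeta}s\neq1$ and $h_{\zeta}(x,x)\geq0$ for every $\zeta\in Z^{\circ}$.
\end{lemma}

\begin{proof}
Let $x=(\beta+\bar{\beta}p,p)\in\Gamma$ and $\zeta\in Z^{\circ}$. The inequality follows from (\ref{hdiag}). If $\bar{\zeta}s=1$, it forces $p=\zeta s=\zeta/\bar{\zeta}$. Then $1=\bar{\zeta}s=2\re(\bar{\zeta}\beta)<1$, which is absurd.

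Conversely, suppose the conditions hold. Taking $\zeta=0$ gives $|p|\leq1$. If $|p|<1$, then $x\in\Gamma$ by (\ref{hdiag}). If $|p|=1$, then (\ref{h}), applied to all small $\zeta$, gives $s=p\bar{s}$. When $s=0$ we may take $\beta=0$. Otherwise $1/\bar{s}\notin Z^{\circ}$, so some $\beta\in\overline{\Omega}$ satisfies $2\re(\beta/s)\geq1$. Moving $\beta$ toward $0$, we obtain equality, and then $\beta+\bar{\beta}p=2s\re(\beta/s)=s$.
\end{proof}

We write $\mathcal{P}(\Gamma)$ for the closure of the polynomials in $C(\Gamma)$.

\begin{lemma}\label{polyconvex}
For $\zeta\in Z^{\circ}$, the function $1-\bar{\zeta}s$ is invertible in $\mathcal{P}(\Gamma)$ and $\varphi_{\zeta}$ has norm at most one. The set $\Gamma$ is polynomially convex, and its Shilov boundary is $b\Gamma$.
\end{lemma}

\begin{proof}
Let $0\neq\zeta\in Z^{\circ}$. By Lemma \ref{describe}, the range of $s$ on $\Gamma$ misses the ray $\{t/\bar{\zeta}\mid t\geq1\}$, so $(1-\bar{\zeta}s)^{-1}\in\mathcal{P}(\Gamma)$ by Runge's theorem. The same lemma gives $|\varphi_{\zeta}|\leq1$ on $\Gamma$. A point of the polynomial hull defines a character of $\mathcal{P}(\Gamma)$. It therefore satisfies the conditions of Lemma \ref{describe} and lies in $\Gamma$.

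The maximum principle on the discs $\beta=\mathrm{const}$ shows that $b\Gamma$ is a boundary. If $|p_{0}|=1$, then $\Gamma\cap\{p=p_{0}\}$ is a peak set. It is also a line segment, on which the polynomials are dense in the continuous functions. Hence each of its points is a peak point.
\end{proof}

By the Oka--Weil theorem, $\mathcal{P}(\Gamma)$ contains the rational functions with poles off $\Gamma$. So in discussing spectral sets and dilations we need only consider polynomials.

\begin{lemma}\label{normal}
Let $U$ be unitary and let $R$ commute with $U$. Suppose that $R=UR^{\ast}$ and that $I-\bar{\zeta}R$ is invertible for all $\zeta\in Z^{\circ}$. Then $(R,U)$ is a commuting normal pair with joint spectrum in $b\Gamma$.
\end{lemma}

\begin{proof}
The operator $R^{\ast}=U^{\ast}R$ commutes with $R$. A point $x=(s,p)$ of the joint spectrum has $|p|=1$ and $s=p\bar{s}$, so $h_{\zeta}(x,x)=0$. It also has $\bar{\zeta}s\neq1$ for $\zeta\in Z^{\circ}$. Now apply Lemma \ref{describe}.
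\end{proof}

Two published results will be needed. Recall that a kernel $K$ on a set $\Lambda$, whose values are bounded linear maps from $C(Z)$ to the matrix algebra $M_{n}$, is \emph{completely positive definite} in case $(K(x_{i},x_{j})(a_{i}\overline{a_{j}}))_{i,j}\geq0$ for all finite families $x_{i}\in\Lambda$, $a_{i}\in C(Z)$. The first result is a special case of the Kolmogorov decomposition of Barreto, Bhat, Liebscher and Skeide.

\begin{theorem}[{\cite[Theorem 3.2.3]{BBLS}}]\label{kolmogorov}
For such a kernel there are a unital $\ast$-representation $\pi$ of $C(Z)$ on a Hilbert space $\mathcal{K}$ and operators $H(x):\mathcal{K}\rightarrow\C^{n}$ such that $K(x,y)(a)=H(x)\pi(a)H(y)^{\ast}$.
\end{theorem}

The second is Rellich's theorem.

\begin{theorem}[{\cite[Theorem II.6.1]{Ka}}]\label{rellich}
Let $Y(\theta)$ be a matrix valued entire function that is selfadjoint for real $\theta$, and let $\theta_{0}$ be real. In a complex neighborhood of $\theta_{0}$ one has $Y(\theta)=\sum_{l}\lambda_{l}(\theta)E_{l}(\theta)$, where the $\lambda_{l}$ and $E_{l}$ are holomorphic and the $E_{l}(\theta)$ are nonzero, mutually annihilating idempotents with sum $I$ that are selfadjoint for real $\theta$.
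\end{theorem}

\section{Rational dilation and realization}

We begin by factoring the operator that corresponds to the kernel $h_{\zeta}$.

\begin{lemma}\label{model}
Let $S$ and $P$ be commuting operators on a Hilbert space $\mathcal{H}$. Suppose that for every $\zeta\in Z^{\circ}$ the operator $I-\bar{\zeta}S$ is invertible and $\Vert\varphi_{\zeta}(S,P)\Vert\leq1$. Put $\Delta=(I-PP^{\ast})^{1/2}$ and let $\mathcal{E}$ be the closure of its range. Then there is an $F\in B(\mathcal{E})$, with numerical range in $\overline{\Omega}$, such that
\begin{equation}
S-PS^{\ast}=\Delta F\Delta\qquad\text{and}\qquad\Delta S^{\ast}=F^{\ast}\Delta+F\Delta P^{\ast}.\label{fundamental}
\end{equation}
The operator $V:\mathcal{H}\rightarrow H^{2}(\mathcal{E})$ given by $Vh=\sum_{n\geq0}z^{n}\Delta P^{\ast n}h$ satisfies
\[
VS^{\ast}=M_{F+F^{\ast}z}^{\ast}V,\qquad VP^{\ast}=M_{z}^{\ast}V,\qquad\Vert Vh\Vert^{2}=\Vert h\Vert^{2}-\lim_{n}\Vert P^{\ast n}h\Vert^{2}.
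\]
\end{lemma}

\begin{proof}
Note that $P=\varphi_{0}(S,P)$ is a contraction. Multiplying the inequality $I-\varphi_{\zeta}(S,P)\varphi_{\zeta}(S,P)^{\ast}\geq0$ by $I-\bar{\zeta}S$ on the left and by its adjoint on the right, we find, as in (\ref{h}), that
\begin{equation}
2\re\big(\bar{\zeta}\langle(S-PS^{\ast})h,h\rangle\big)\leq\Vert\Delta h\Vert^{2},\qquad h\in\mathcal{H}.\label{pencil}
\end{equation}
By continuity this holds for all $\zeta\in Z$. Since $Z$ contains a disc about $0$, there is a constant $c$ with $|\langle(S-PS^{\ast})h,h\rangle|\leq c\Vert\Delta h\Vert^{2}$. Polarization then gives $|\langle(S-PS^{\ast})h,k\rangle|\leq2c\Vert\Delta h\Vert\Vert\Delta k\Vert$, so $S-PS^{\ast}=\Delta F\Delta$ for some $F\in B(\mathcal{E})$. Now (\ref{pencil}) says that $2\re(\bar{\zeta}\langle Fu,u\rangle)\leq1$ for all unit vectors $u\in\mathcal{E}$ and all $\zeta\in Z$. Thus $\langle Fu,u\rangle\in\overline{\Omega}$.

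Next, because $S$ and $P$ commute,
\[
\Delta(F^{\ast}\Delta+F\Delta P^{\ast})=(S^{\ast}-SP^{\ast})+(S-PS^{\ast})P^{\ast}=\Delta^{2}S^{\ast}.
\]
Since $\Delta$ is injective on $\mathcal{E}$, the second equation in (\ref{fundamental}) follows. Applied to $P^{\ast n}h$, it shows that $VS^{\ast}h$ and $M_{F+F^{\ast}z}^{\ast}Vh$ have the same $n$th coefficient. The equation $VP^{\ast}=M_{z}^{\ast}V$ is clear, and the series for $\Vert Vh\Vert^{2}$ telescopes.
\end{proof}

\begin{theorem}\label{dilation}
Rational dilation holds on $\Gamma_{\Omega}$ for every bounded convex domain $\Omega$. More precisely, the following are equivalent for a commuting pair $(S,P)$ on a Hilbert space $\mathcal{H}$.
\begin{itemize}
\item[(i)] $\Gamma$ is a spectral set for $(S,P)$.
\item[(ii)] For every $\zeta\in Z^{\circ}$, $I-\bar{\zeta}S$ is invertible and $\Vert\varphi_{\zeta}(S,P)\Vert\leq1$.
\item[(iii)] There are a commuting normal pair $(\tilde{S},\tilde{P})$ with joint spectrum in $b\Gamma$ and an isometry $J$ such that $f(S,P)=J^{\ast}f(\tilde{S},\tilde{P})J$ for all polynomials $f$.
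\item[(iv)] $\Gamma$ is a complete spectral set for $(S,P)$.
\end{itemize}
\end{theorem}

\begin{proof}
It is clear that (iii) implies (iv) and that (iv) implies (i). If (i) holds, then $f\mapsto f(S,P)$ extends to a contractive homomorphism of $\mathcal{P}(\Gamma)$, and (ii) follows from Lemma \ref{polyconvex}. So assume (ii) and take $F$ and $V$ from Lemma \ref{model}.

Let $R_{1}$ and $U_{1}$ be multiplication by $F+F^{\ast}z$ and by $z$ on $L^{2}(\mathbb{T},\mathcal{E})$. They commute, and $R_{1}=U_{1}R_{1}^{\ast}$. For $|z|\leq1$, the spectrum of $F+F^{\ast}z$ lies in the closure of its numerical range. Therefore
\begin{equation}
\sigma(F+F^{\ast}z)\subseteq\{\beta+\bar{\beta}z\mid\beta\in\overline{\Omega}\}.\label{spectrum}
\end{equation}
By Lemma \ref{describe}, $I-\bar{\zeta}(F+F^{\ast}z)$ is invertible for $\zeta\in Z^{\circ}$, and its inverse is continuous in $z$. So Lemma \ref{normal} applies to $(R_{1},U_{1})$.

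We still have to account for the part of the norm that $V$ loses. Consider the sequences $\mathbf{h}=(h_{n})_{n\geq0}$ in $\mathcal{H}$ such that $h_{n+1}=P^{\ast}h_{n}$ for all large $n$. The norms $\Vert h_{n}\Vert$ eventually decrease, so $\langle\mathbf{h},\mathbf{k}\rangle=\lim\langle h_{n},k_{n}\rangle$ defines a semi-inner product. Let $\mathcal{N}$ be the Hausdorff completion. An operator $Y$ that commutes with $P^{\ast}$ induces an operator $\widehat{Y}$ on $\mathcal{N}$ by $\widehat{Y}\mathbf{h}=(Yh_{n})$, and $Y\mapsto\widehat{Y}$ is a contractive unital homomorphism. The operator $\widehat{P^{\ast}}$ is isometric. It is onto, since it maps $(0,h_{0},h_{1},\ldots)$ to the class of $\mathbf{h}$.

Define $R_{2}$ and $U_{2}$ by $R_{2}^{\ast}=\widehat{S^{\ast}}$ and $U_{2}^{\ast}=\widehat{P^{\ast}}$. They commute, and $U_{2}$ is unitary. For $\zeta\in Z^{\circ}$, the operator $I-\bar{\zeta}R_{2}$ is invertible because $(I-\zeta S^{\ast})^{-1}$ commutes with $P^{\ast}$. Further, $\Vert\Delta h_{n}\Vert^{2}=\Vert h_{n}\Vert^{2}-\Vert h_{n+1}\Vert^{2}$ for large $n$, and this tends to $0$. Hence
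\[
\langle(R_{2}-U_{2}R_{2}^{\ast})\mathbf{h},\mathbf{k}\rangle=\lim_{n}\langle(S-PS^{\ast})h_{n},k_{n}\rangle=\lim_{n}\langle F\Delta h_{n},\Delta k_{n}\rangle=0.
\]
So Lemma \ref{normal} applies to $(R_{2},U_{2})$ as well.

Finally, set $Jh=Vh\oplus(P^{\ast n}h)_{n\geq0}$. By Lemma \ref{model}, $J$ is an isometry into $H^{2}(\mathcal{E})\oplus\mathcal{N}$ with $JS^{\ast}=(M_{F+F^{\ast}z}\oplus R_{2})^{\ast}J$ and $JP^{\ast}=(M_{z}\oplus U_{2})^{\ast}J$. Since $H^{2}(\mathcal{E})$ is invariant under $R_{1}$ and $U_{1}$, (iii) holds with $\tilde{S}=R_{1}\oplus R_{2}$ and $\tilde{P}=U_{1}\oplus U_{2}$.
\end{proof}

We turn to functions that need not extend to the boundary. By a \emph{Schur class function} we mean a holomorphic map from $G$ to the closed unit ball of some $M_{n}$.

\begin{lemma}\label{finite}
Let $f:G\rightarrow M_{n}$ be a Schur class function and let $x_{i}=(s_{i},p_{i})$, $1\leq i\leq m$, be points of $G$. Then $(I-f(x_{i})f(x_{j})^{\ast})_{i,j}$ is a finite sum of matrices of the form
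\begin{equation}
\big((1-\varphi_{\zeta}(x_{i})\overline{\varphi_{\zeta}(x_{j})})K_{ij}\big)_{i,j},\qquad\zeta\in Z,\quad0\leq(K_{ij})\in M_{m}(M_{n}).\label{generators}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal{W}$ be the cone of all such sums. The matrices (\ref{generators}) for which $(K_{ij})$ has trace one form a compact set on which the trace is bounded away from zero, so $\mathcal{W}$ is closed. It contains every positive matrix $(Y_{ij})$: take $\zeta=0$ and $K_{ij}=Y_{ij}/(1-p_{i}\overline{p_{j}})$.

Suppose the lemma is false. Writing $a,b$ for the indices in $M_{n}$, we can then find a selfadjoint matrix $L$ such that $\sum L_{ij}^{ab}Y_{ij}^{ab}\geq0$ for all $Y\in\mathcal{W}$, while
\begin{equation}
\sum_{i,j,a,b}L_{ij}^{ab}\,(I-f(x_{i})f(x_{j})^{\ast})^{ab}<0.\label{separate}
\end{equation}
The first condition shows that $L$ and all the matrices $((1-\varphi_{\zeta}(x_{i})\overline{\varphi_{\zeta}(x_{j})})L_{ij})$ are positive. After adding a small positive multiple of the identity, we may assume that $L$ is invertible. Choose a Hilbert space with a basis $\{k_{ia}\}$ such that $\langle k_{jb},k_{ia}\rangle=L_{ij}^{ab}$, and define $S^{\ast}k_{ia}=\overline{s_{i}}k_{ia}$ and $P^{\ast}k_{ia}=\overline{p_{i}}k_{ia}$. Then $(S,P)$ satisfies the hypotheses of Lemma \ref{model}. Here $\mathcal{E}$ is finite dimensional and $P^{\ast n}\rightarrow0$, so $V$ is an isometry. By the definition of $V$ and by (\ref{fundamental}),
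\begin{equation}
Vk_{ia}=(1-\overline{p_{i}}z)^{-1}\Delta k_{ia},\qquad(F+F^{\ast}p_{i})^{\ast}\Delta k_{ia}=\overline{s_{i}}\,\Delta k_{ia}.\label{eigen}
\end{equation}

Fix $0<r<1$. Since $r\overline{\Omega}\subseteq\Omega$, (\ref{spectrum}) allows us to define
\[
g(z)=f(r(F+F^{\ast}z),z)\in B(\mathcal{E})\otimes M_{n},\qquad z\in\D,
\]
by the Riesz functional calculus in the first variable. The function $g$ is holomorphic, and we claim that $\Vert g\Vert_{\infty}\leq1$. If $z=e^{i\theta}$ with $\theta$ complex, then $F+F^{\ast}z=e^{i\theta/2}Y(\theta)$, where $Y(\theta)=e^{-i\theta/2}F+e^{i\theta/2}F^{\ast}$. So for $\theta$ in the upper half plane and near a real $\theta_{0}$, Theorem \ref{rellich} gives
\[
g(z)=\sum_{l}E_{l}(\theta)\otimes f(re^{i\theta/2}\lambda_{l}(\theta),z).
\]
The values of $f$ are contractions, and as $\theta\rightarrow\theta_{0}$ the $E_{l}(\theta)$ converge to mutually orthogonal projections. Thus $\limsup\Vert g(z)\Vert\leq1$ at every point of the circle, and the claim follows from the maximum principle.

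By (\ref{eigen}), $M_{g}^{\ast}(Vk_{ia}\otimes e)=Vk_{ia}\otimes f(rs_{i},p_{i})^{\ast}e$ for $e\in\C^{n}$. Letting $r\rightarrow1$, we conclude that $k_{ia}\otimes e\mapsto k_{ia}\otimes f(x_{i})^{\ast}e$ defines a contraction. Apply it to $\sum_{j,b}k_{jb}\otimes e_{b}$, where $\{e_{b}\}$ is the standard basis of $\C^{n}$. The result is that the sum in (\ref{separate}) is nonnegative, a contradiction.
\end{proof}

\begin{theorem}\label{realization}
The following are equivalent for a function $f:G\rightarrow M_{n}$.
\begin{itemize}
\item[(i)] $f$ is a Schur class function.
\item[(ii)] There is a completely positive definite kernel $K$ on $G$ such that
\[
I-f(x)f(y)^{\ast}=K(x,y)\big(1-\varphi(x)\overline{\varphi(y)}\big),
\]
where $\varphi(x)\in C(Z)$ is the function $\zeta\mapsto\varphi_{\zeta}(x)$.
\item[(iii)] There are a Hilbert space $\mathcal{K}$, a normal operator $N$ on $\mathcal{K}$ with spectrum in $Z$, and a unitary system matrix $\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$ on $\C^{n}\oplus\mathcal{K}$ such that
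\begin{equation}
f(x)=A+B(I-\Phi(x)D)^{-1}\Phi(x)C,\label{transfer}
\end{equation}
where $\Phi(s,p)=(pI-sN)(I-sN^{\ast})^{-1}$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). On each finite subset $\Lambda$ of $G$, Lemma \ref{finite} provides a kernel $K_{\Lambda}$ as in (ii), built from point evaluations on $Z$. Put $c_{x}=(1-\Vert\varphi(x)\Vert^{2})^{-1}$. Taking $x=y$ shows that $K_{\Lambda}(x,x)(1)\leq c_{x}I$, and so $\Vert K_{\Lambda}(x,y)\Vert\leq(c_{x}c_{y})^{1/2}$ by Theorem \ref{kolmogorov}. By Tychonoff's theorem, a subnet of $\{K_{\Lambda}\}$ converges weak-$\ast$ at every pair $(x,y)$. The limit satisfies (ii).

Assume (ii), take $\pi$ and $H$ from Theorem \ref{kolmogorov}, and let $N$ be the image under $\pi$ of the coordinate function. Then $\Phi(x)=\pi(\varphi(x))$ is a strict contraction, and
\[
I+H(x)\Phi(x)\Phi(y)^{\ast}H(y)^{\ast}=f(x)f(y)^{\ast}+H(x)H(y)^{\ast}.
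\]
Consequently the assignment
\begin{equation}
\begin{pmatrix}e\\ \Phi(y)^{\ast}H(y)^{\ast}e\end{pmatrix}\mapsto\begin{pmatrix}f(y)^{\ast}e\\ H(y)^{\ast}e\end{pmatrix},\qquad y\in G,\ e\in\C^{n},\label{lurking}
\end{equation}
extends to an isometry between subspaces of $\C^{n}\oplus\mathcal{K}$. Add to $\mathcal{K}$ a summand of sufficiently large infinite dimension, on which $N$ and $H$ vanish. The isometry then extends to a unitary, whose adjoint we write as $\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$. The two rows of (\ref{lurking}) read
\[
f=A+H\Phi C\qquad\text{and}\qquad H=B+H\Phi D.
\]
Solving the second for $H$ gives (\ref{transfer}).

Finally, assume (iii) and put $H=B(I-\Phi D)^{-1}$. The adjoint of the system matrix acts as in (\ref{lurking}), so $I-ff^{\ast}=H(I-\Phi\Phi^{\ast})H^{\ast}\geq0$. Since $f$ is holomorphic, (i) holds.
\end{proof}

\begin{corollary}\label{pick}
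Let $x_{1},\ldots,x_{m}$ be distinct points of $G$ and let $W_{1},\ldots,W_{m}\in M_{n}$. There is a Schur class function $f$ with $f(x_{i})=W_{i}$ for all $i$ if and only if there are finitely many extreme points $\zeta_{l}$ of $Z$ and positive matrices $(K_{ij}^{l})\in M_{m}(M_{n})$ such that
\[
I-W_{i}W_{j}^{\ast}=\sum_{l}h_{\zeta_{l}}(x_{i},x_{j})K_{ij}^{l}.
\]
\end{corollary}

\begin{proof}
Conjugating $(K_{ij})$ by the diagonal matrix with entries $1-\bar{\zeta}s_{i}$, or by its inverse, we may pass between $1-\varphi_{\zeta}(x_{i})\overline{\varphi_{\zeta}(x_{j})}$ and $h_{\zeta}(x_{i},x_{j})$ in (\ref{generators}). Since $h_{\zeta}$ is affine in $\zeta$, necessity follows from Lemma \ref{finite}. For sufficiency, carry out the construction (\ref{lurking}) on the set $\{x_{1},\ldots,x_{m}\}$ and define $f$ on $G$ by (\ref{transfer}).
\end{proof}

The next corollary is a form of Theorem \ref{dilation} that is invariant under biholomorphic maps.

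\begin{corollary}\label{hinfty}
Let $T$ be a commuting pair whose Taylor spectrum lies in $G$. If the functional calculus $f\mapsto f(T)$ is contractive on $H^{\infty}(G)$, then it is completely contractive.
\end{corollary}

\begin{proof}
Write a Schur class function $f$ in the form (\ref{transfer}). For $0<r<1$, define $f_{r}$ by replacing $\Phi$ with $r\Phi$. Since $N$ is normal, $\Vert\Phi(T)\Vert\leq\max_{\zeta\in Z}\Vert\varphi_{\zeta}(T)\Vert\leq1$. The Neumann series for $f_{r}$ converges uniformly on $G$. So $f_{r}(T)$ is given by (\ref{transfer}), with the system matrix tensored with the identity and with $r\Phi(T)$ in place of $\Phi(x)$. It is a contraction by the last step in the proof of Theorem \ref{realization}. As $r\rightarrow1$, $f_{r}\rightarrow f$ locally uniformly, and so $f_{r}(T)\rightarrow f(T)$.
\end{proof}

\section{Applications to isomorphisms and automorphisms}

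In this section we decide when two of our domains are biholomorphic. We first exhibit the maps that play the role of the M\"{o}bius transformations in \cite{MS08}.

Identify $(s,p)$ with the point $[s:p:1]$ of the complex projective plane. The conjugation $(s,p,t)^{c}=(\bar{s},\bar{t},\bar{p})$ of $\C^{3}$ has fixed space
\[
\V=\{(a,\zeta,\bar{\zeta})\mid a\in\mathbb{R},\ \zeta\in\C\}.
\]
The group $SL(\V)\cong SL_{3}(\mathbb{R})$ acts complex linearly on $\C^{3}$ and commutes with $c$. For $x=(s,p,t)$, define a real linear functional $\mu(x)$ on $\V$ by
\[
\mu(x)(q)=\det(q,x^{c},x)=a(|t|^{2}-|p|^{2})-2\re\big(\bar{\zeta}(s\bar{t}-p\bar{s})\big),\qquad q=(a,\zeta,\bar{\zeta}).
\]
Then $\mu(gx)=\mu(x)\circ g^{-1}$ for $g\in SL(\V)$. Also let $\ell_{\beta}(q)=a-2\re(\bar{\zeta}\beta)$, and let $\widehat{\Omega}$ be the cone $\{\lambda\ell_{\beta}\mid\lambda>0,\ \beta\in\Omega\}$. By (\ref{beta}),
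\[
G_{\Omega}=\{[x]\mid\mu(x)\in\widehat{\Omega}\},
\]
and the flat discs are the preimages of the rays of $\widehat{\Omega}$.

It follows that $g$ maps $G_{\Omega}$ onto $G_{\Omega'}$ if and only if $\ell\mapsto\ell\circ g^{-1}$ maps $\widehat{\Omega}$ onto $\widehat{\Omega'}$. In that event $g$ carries flat discs to flat discs and induces a real projective bijection from $\Omega$ to $\Omega'$. Conversely, any such bijection lifts to a linear map between the cones. The lift is unique up to a positive factor, and its determinant has the sign of the Jacobian. So the elements of $SL(\V)$ that map $G_{\Omega}$ onto $G_{\Omega'}$ correspond one-to-one to the \emph{orientation preserving} projective maps of $\Omega$ onto $\Omega'$.

Any point $(\beta_{0}+\overline{\beta_{0}}p_{0},p_{0})$ of $G_{\Omega}$ can be moved to the origin in this way. Indeed, the map
\begin{equation}
g(s,p,t)=\Big(s-\beta_{0}t-\overline{\beta_{0}}p,\ \frac{p-p_{0}t}{\sqrt{1-|p_{0}|^{2}}},\ \frac{t-\overline{p_{0}}p}{\sqrt{1-|p_{0}|^{2}}}\Big)\label{normalize}
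\end{equation}
lies in $SL(\V)$ and induces a real affine map of the $\beta$-plane sending $\beta_{0}$ to $0$. So it carries $G_{\Omega}$ onto $G_{\Omega'}$ for another bounded convex domain $\Omega'$ containing $0$.

The Carath\'{e}odory norm of a tangent vector $v$ at $x\in G$ is the supremum $\gamma(x;v)$ of $|df_{x}(v)|$ over all scalar Schur class functions $f$. It is preserved by biholomorphic maps.

\begin{lemma}\label{metric}
We have $\gamma(0;(v_{1},v_{2}))=\max_{\zeta\in Z}|v_{2}-\zeta v_{1}|$.
\end{lemma}

\begin{proof}
Since $\Phi(0)=0$, (\ref{transfer}) gives $df_{0}(v)=B(v_{2}I-v_{1}N)C$. The operators $B$ and $C$ are contractions and $N$ is normal, so $|df_{0}(v)|$ is at most the stated maximum. Equality is attained by one of the functions $\varphi_{\zeta}$.
\end{proof}

\begin{definition}
A tangent vector $v$ at $x$ will be called \emph{unitary} in case $|\lambda(v)|=1$ for every extreme point $\lambda$ of the unit ball of the norm dual to $\gamma(x;\cdot)$.
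\end{definition}

\begin{lemma}\label{flat}
At every point of $G$, the vectors of norm one tangent to the flat disc are unitary. If $\Omega$ is not a triangle, then on a dense open subset of $G$ there are no other unitary vectors.
\end{lemma}

\begin{proof}
Consider first the origin, and put $\lambda_{\zeta}(v)=v_{2}-\zeta v_{1}$. By Lemma \ref{metric}, the dual ball is the convex hull of the compact set $\{e^{i\theta}\lambda_{\zeta}\mid\theta\in\mathbb{R},\ \zeta\in Z\}$. Its extreme points lie in this set, so $(0,1)$ is unitary. Together with (\ref{normalize}), this proves the first assertion. The functionals $\lambda_{\zeta}$ form the face of the dual ball exposed by $(0,1)$, so $\lambda_{\zeta}$ is extreme whenever $\zeta$ is extreme in $Z$.

Suppose $v$ is a unitary vector at the origin with $v_{1}\neq0$. The quadratic form
\[
Q(s,p,t)=(v_{2}s-v_{1}p)(\overline{v_{2}}s-\overline{v_{1}}t)-s^{2}
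\]
is nonzero, is real on $\V$, and vanishes at $(0,0,1)$. It also vanishes at $(1,\zeta,\bar{\zeta})$ for every extreme point $\zeta$ of $Z$. These vectors span the extreme rays of the cone in $\V$ dual to $\widehat{\Omega}$. Using (\ref{normalize}), we conclude that if any $x\in G$ has a unitary vector not tangent to the flat disc, then some nonzero real quadratic form vanishes at $x$ and on all extreme rays of the dual cone.

If $\Omega$ is not a triangle, then $Z$ has four extreme points, and no three of them are collinear. The real quadratic forms that vanish on the corresponding rays make up a two dimensional space, with basis $Q_{1},Q_{2}$, say. A point $x$ as above satisfies $\im(Q_{1}(x)\overline{Q_{2}(x)})=0$. Since $Q_{1}/Q_{2}$ is a nonconstant meromorphic function, this equation defines a closed, nowhere dense set.
\end{proof}

\begin{lemma}\label{lines}
A biholomorphic map $\tau:G_{\Omega}\rightarrow G_{\Omega'}$ that carries each flat disc into a flat disc is given by an element of $SL(\V)$.
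\end{lemma}

\begin{proof}
Put $W(x,w)=\det(\tau'(x)w,\tau''(x)(w,w))$. This function is holomorphic in $x$ and is a homogeneous cubic in $w\in\C^{2}$. Flat discs lie in complex lines. Hence the holomorphic function $(a,b,p)\mapsto W((a+bp,p),(b,1))$, defined near $0\in\C^{3}$, vanishes when $b=\bar{a}$. So it vanishes identically, and therefore $W=0$.

The following classical computation now shows that $\tau$ is projective. The quadratic map $w\mapsto\tau'(x)^{-1}\tau''(x)(w,w)$ is everywhere parallel to $w$, so it equals $2(\alpha_{1}w_{1}+\alpha_{2}w_{2})w$ for holomorphic functions $\alpha_{1},\alpha_{2}$. Writing subscripts on $\tau$ for partial derivatives, we have
\[
\tau_{ij}=\alpha_{i}\tau_{j}+\alpha_{j}\tau_{i}.
\]
Taking traces gives $\partial_{i}\log\det\tau'=3\alpha_{i}$, so $\partial_{1}\alpha_{2}=\partial_{2}\alpha_{1}$. Comparing the coefficients of $\tau_{1}$ and $\tau_{2}$ in $\partial_{k}\tau_{ii}=\partial_{i}\tau_{ik}$, $i\neq k$, then gives $\partial_{j}\alpha_{i}=\alpha_{i}\alpha_{j}$ for all $i,j$. If $u$ is a local branch of $(\det\tau')^{-1/3}$, then $\partial_{i}u=-\alpha_{i}u$, and all second derivatives of $u$ and of $u\tau$ vanish. So $\tau=(u\tau)/u$ is induced by some $g\in GL_{3}(\C)$.

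Each line $L_{\beta}=\{s=\beta t+\bar{\beta}p\}$ is invariant under $c$, and for $\beta\in\Omega$ the map $g$ carries $L_{\beta}$ to a line of the same kind. So $g^{-1}cgc$ fixes every $L_{\beta}$, $\beta\in\Omega$. Among these lines are four with no three concurrent, and hence $g^{-1}cgc$ is a scalar, necessarily of modulus one. After multiplying $g$ by a scalar we may assume that $cgc=g$, and a further real factor makes $\det g=1$.
\end{proof}

\begin{theorem}\label{iso}
Let $\Omega$ and $\Omega'$ be bounded convex domains in $\C$. The following are equivalent.
\begin{itemize}
\item[(i)] An orientation preserving real projective map carries $\Omega$ onto $\Omega'$.
\item[(ii)] The algebras $\mathcal{P}(\Gamma_{\Omega})$ and $\mathcal{P}(\Gamma_{\Omega'})$ are isomorphic.
\item[(iii)] The domains $G_{\Omega}$ and $G_{\Omega'}$ are biholomorphic.
\end{itemize}
If $\Omega$ is not a triangle, the automorphism group of $G_{\Omega}$ is the group of orientation preserving projective automorphisms of $\Omega$. No $G_{\Omega}$ is biholomorphic to the bidisc.
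\end{theorem}

\begin{proof}
If (i) holds, some $g\in SL(\V)$ maps $G_{\Omega}$ onto $G_{\Omega'}$, and hence $\Gamma_{\Omega}$ onto $\Gamma_{\Omega'}$. Both $g$ and its inverse are rational with poles off these sets, so (ii) holds.

By Lemma \ref{polyconvex}, an isomorphism as in (ii) induces a homeomorphism between $\Gamma_{\Omega}$ and $\Gamma_{\Omega'}$. Its coordinates, and those of its inverse, are uniform limits of polynomials. By invariance of domain it matches up the interiors, which proves (iii).

Let $\tau:G_{\Omega}\rightarrow G_{\Omega'}$ be biholomorphic. If both sets are triangles, (i) is clear. Otherwise we may assume, by symmetry, that $\Omega'$ is not a triangle. The derivative of $\tau$ preserves unitary vectors. By Lemma \ref{flat}, it sends vectors tangent to flat discs to vectors tangent to flat discs over a dense set, and so everywhere by continuity. Thus $\beta\circ\tau$ is constant on each flat disc, and Lemma \ref{lines} applies. This proves (i) and the assertion about automorphisms.

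Finally, $Z$ has at least three extreme points. So the dual of the Carath\'{e}odory ball at the origin has at least three pairwise nonproportional extreme points. For the bidisc there are only two.
\end{proof}

\section{Examples : Ellipses and Polygons}

We first locate the two classical domains in our family.

\begin{example}\label{classical}
The domain $G_{\D}=\{|s-p\bar{s}|<1-|p|^{2}\}$ is the symmetrized bidisc. By Theorem \ref{iso}, $G_{\Omega}$ is biholomorphic to it if and only if $\Omega$ is an ellipse.

The strip $\Sigma=\{|\re\beta|<1/2\}$ is unbounded, but the definition of $G_{\Sigma}$ still makes sense. The polar of $\Sigma$ is $[-1,1]$, and $(\varphi_{1},\varphi_{-1})$ maps $G_{\Sigma}$ biholomorphically onto $\D^{2}$, with inverse
\[
(z,w)\mapsto\Big(\frac{w-z}{2-z-w},\ \frac{z+w-2zw}{2-z-w}\Big).
\]
So the bidisc is an increasing union of copies of domains $G_{\Omega}$.
\end{example}

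\begin{example}
Let $\Omega$ be a convex $k$-gon. Then $Z$ has $k$ extreme points, and Corollary \ref{pick} reduces the Nevanlinna--Pick problem on $G_{\Omega}$ to a linear equation in $k$ positive matrices. If $k\geq4$, a projective automorphism of $\Omega$ is determined by its action on the vertices, so the automorphism group of $G_{\Omega}$ is finite and cyclic. The convex $k$-gons form a manifold of dimension $2k$, on which the projective equivalence classes have dimension $8$. Already for $k=5$, then, Theorems \ref{dilation} and \ref{iso} give uncountably many pairwise inequivalent domains on whose closures rational dilation holds.
\end{example}

\begin{example}
Let $\Omega$ be a triangle. Choose linear coordinates $x_{1},x_{2},x_{3}$ on $\V$ in which the cone dual to $\widehat{\Omega}$ is the positive octant. Then $\mu(x)$ is a fixed real multiple of the vector product $i\,\bar{x}\times x$. So, after ordering the coordinates suitably,
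\[
G_{\Omega}=\{[x]\mid\im(x_{2}/x_{1})>0,\ \im(x_{3}/x_{2})>0,\ \im(x_{1}/x_{3})>0\}.
\]
Up to biholomorphism, this is the surface in the tridisc whose Carath\'{e}odory geometry was studied by Kosi\'{n}ski and Zwonek \cite{KZ21}. The map $[x]\mapsto(\log(x_{2}/x_{1}),\log(x_{3}/x_{2}))$ carries it onto the tube
\[
\{(w_{1},w_{2})\in\C^{2}\mid\im w_{1}<\pi,\ \im w_{2}<\pi,\ \im(w_{1}+w_{2})>\pi\}.
\]
This tube is convex, and by Theorem \ref{iso} it is not biholomorphic to the bidisc. Nevertheless, by Corollary \ref{hinfty}, every contractive $H^{\infty}$ functional calculus of a commuting pair with spectrum in the tube is completely contractive.
\end{example}

\end{document}
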